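\documentclass[11pt]{article}
\usepackage[totalwidth=480pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Large Deviations from the Hydrodynamic Limit for the Ginzburg--Landau Model with General Potentials}
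\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle from the hydrodynamic limit for the conservative Ginzburg--Landau model under weaker conditions on the potential $\phi$ than those of Donsker and Varadhan and of Banerjee, Budhiraja and Perlmutter. The integrability condition on $\phi'$ is removed altogether, in every dimension. In dimension one $\phi$ may also grow linearly, and every convex potential is covered. A macroscopic charge can then condense on a vanishing fraction of the sites. The rate function is given by a measure valued diffusion equation in which the condensate is confined to the set where the chemical potential is critical. The theorem allows a nonreversible external field and nonequilibrium initial laws, including deterministic ones for semiconvex potentials. The proof obtains local equilibrium from an integration by parts along suitable vector fields and uses no block estimates.
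\end{abstract}

\section{Introduction and Notation}
Fix $d\ge1$ and $T>0$. Let $S=\RR^d/\ZZ^d$, and let $S_N\subset S$ be the periodic lattice of mesh $1/N$, which has $n\doteq N^d$ sites. For $g:S_N\to\RR$ and $j:S_N\to\RR^d$ put
\[
\nabla^N_kg(i)\doteq N\big[g(i+\tfrac{e_k}N)-g(i)\big],\qquad
\dv^Nj(i)\doteq N\sum_{k=1}^d\big[j_k(i)-j_k(i-\tfrac{e_k}N)\big],\qquad \Delta^N\doteq\dv^N\nabla^N .
\]
The Ginzburg--Landau model in a weak external field describes charges $X^N=(X^N_i)_{i\in S_N}$ that evolve by
\begin{equation}\label{sde}
dX^N(t)=\tfrac12\Delta^N\phi'(X^N(t))\,dt-\dv^N\big[b^N(t)\,dt+dB(t)\big],\qquad b^N_i(t)\doteq b(t,i,X^N_i(t)),
\end{equation}
for $0\le t\le T$. The $B_i$ are independent standard Brownian motions in $\RR^d$, the field $b:[0,T]\times S\times\RR\to\RR^d$ is bounded and continuous, and $\phi'$ acts coordinatewise. The potential $\phi\in C^2(\RR)$ is normalized so that $\Phi(dx)\doteq e^{-\phi(x)}dx$ is a probability measure. When $b=0$ the product measure $\Phi^N\doteq\Phi^{\otimes S_N}$ is reversible. We study the large deviations, at speed $n$, of
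\[
\mu^N(t)\doteq\frac1n\sum_{i\in S_N}X^N_i(t)\,\delta_i .
\]

For $d=1$ and $b=0$, Guo, Papanicolaou and Varadhan \cite{GPV} proved the hydrodynamic limit and Donsker and Varadhan \cite{DV} proved the large deviation principle. Banerjee, Budhiraja and Perlmutter \cite[Theorem 1.2]{BBP} gave a stochastic control proof of the latter for the stationary process. These works assume that
\begin{align}
M(\lambda)\doteq\int e^{\lambda x}\,\Phi(dx)&<\infty\quad\text{for all }\lambda\in\RR,\label{old1}\\
\int e^{\sigma|\phi'(x)|}\,\Phi(dx)&<\infty\quad\text{for all }\sigma>0.\label{old2}
\end{align}
The first condition makes the charge uniformly integrable and the second does the same for $\phi'$. Already $\cosh x$ violates \eqref{old2}, $\sqrt{1+x^2}$ violates \eqref{old1}, and the Toda potential $e^{-x}+x$ violates both.

Later work extended the large deviation principle to nongradient dynamics \cite{Q}, to infinite volume and nonequilibrium initial data \cite{LY}, to random conductances \cite{F}, and, for quadratic $\phi$, to boundary driven long range dynamics \cite{BGM}. To our knowledge all these results require superlinear growth of $\phi$ and restrict the growth of its derivatives. Without superlinear growth the charge may condense, and then even the law of large numbers is delicate. For condensing zero range processes, Loulakis and Stamatakis \cite{LS} obtain an equation for generalized Young measures, and their closed equation for the density is conditional on a two-block estimate.

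In this work \eqref{old2} is dropped, and in dimension one \eqref{old1} is relaxed. Let $\lambda_-\le0\le\lambda_+$ be the endpoints, possibly infinite, of the interval $\{M<\infty\}$. We assume the following.
\begin{enumerate}
\item[(A1)] $\lambda_-<0<\lambda_+$.
\item[(A2)] If $\lambda_+<\infty$, then $d=1$ and
\begin{equation}\label{notrap}
\sup_{x\ge0}\int_0^\infty e^{\lambda y+\phi(x)-\phi(x+y)}\,dy<\infty\quad\text{for every }\lambda<\lambda_+ .
\end{equation}
The same holds for the reflected potential $x\mapsto\phi(-x)$.
\end{enumerate}
Both assumptions hold in every dimension under \eqref{old1} alone. Condition \eqref{notrap} is a lower bound on hazard rates, of the kind that appears in isoperimetry on the line \cite{BH}, and it excludes arbitrarily deep traps. It holds if $\phi'$ has a finite limit at $+\infty$, and it is stable under bounded perturbations of $\phi$. Thus for $d=1$ every bounded perturbation of a convex potential is allowed. When $\lambda_+$ or $\lambda_-$ is finite the rate function has a different form from that of \cite{DV,BBP}, and the hydrodynamic limit itself appears to be new. In the same generality we treat two of the extensions proposed in \cite{BBP}, namely nonreversible dynamics and nonequilibrium initial laws. We do not treat infinite volume.

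The main new step is Lemma \ref{pointwise}. We integrate by parts along charge conserving vector fields built from test functions of one site. Compactly supported test functions show that the local distribution of the charges solves a Stein equation (cf.\ \cite{St}), and hence is a Gibbs measure. They also approximate the constant vector fields that produce $\phi'$, so no integrability of $\phi'$ is needed. Test functions of linear growth then locate the condensate. Vector fields joining distant sites go back to the two-block estimate of \cite{GPV}, and the description of a configuration by a Young measure and a concentration measure is used in \cite{LS}. The passage from superexponential estimates to large deviation bounds follows \cite{DV,KOV}. Other borrowed tools are credited where they are used.

\medskip
\noindent{\em Notation.} Configurations are written $\bx=(x_i)\in\RR^{S_N}$, and $\partial_i=\partial/\partial x_i$. We put
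\[
\mu_\bx\doteq\frac1n\sum_ix_i\delta_i,\qquad L_\bx\doteq\frac1n\sum_i\delta_{(i,x_i)},
\]
so that $L_\bx$ is a probability measure on $S\times\RR$. Integrals are written $\pi(f)$ or $\langle\gamma,f\rangle$. The space $H^{-1}$ consists of the distributions $g$ on $S$ with zero mean and $\|g\|_{-1}\doteq\|\nabla(-\Delta)^{-1}g\|_2<\infty$. For $g\in\RR^{S_N}$ with zero sum, the discrete analogue is
\begin{equation}\label{dnorm}
\|g\|_N^2\doteq\sum_ig_i\,[(-\Delta^N)^{-1}g]_i=\min\Big\{\sum_i|j(i)|^2:\dv^Nj=g\Big\}\ \ge\ \frac1{4dN^2}\sum_ig_i^2 .
\end{equation}
Constants $C$ do not depend on $N$ and may change from line to line. Rate functions are lower semicontinuous, and are called good if their sublevel sets are compact. We often write $X$ for $X^N$.

\subsection{Topology on the Space of Signed Measures}
We use the topology of \cite{BBP}. Let $\clm$ be the space of finite signed measures on $S$ and let $\clm^l$ consist of those with total variation at most $l$. Put
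\[
d_{BL}(\gamma,\gamma')\doteq\sup\{\langle\gamma-\gamma',a\rangle:\|a\|_\infty\le1,\ \operatorname{Lip}(a)\le1\}.
\]
On the compact set $\clm^l$ this distance metrizes weak convergence. Let $\Om^l\doteq C([0,T]:\clm^l)$, $\Om\doteq\bigcup_l\Om^l$ and $d_*(\mu,\mu')\doteq\sup_td_{BL}(\mu(t),\mu'(t))$. We give $\Om$ the direct limit topology of the spaces $(\Om^l,d_*)$. It is finer than the topology of $d_*$ on $\Om$.

\subsection{Rate Function}
Let $\rho\doteq\log M$ and $h(m)\doteq\sup_\lambda\{\lambda m-\rho(\lambda)\}$. Let $\Lambda$ be the set of $\lambda$ with $\int(1+|x|)e^{\lambda x}\Phi(dx)<\infty$. For $\lambda\in\Lambda$ put $\Phi_\lambda(dx)\doteq e^{\lambda x-\rho(\lambda)}\Phi(dx)$, and write $\rho'(\lambda)$ for the mean of $\Phi_\lambda$.

Call $\gamma\in\clm$ \emph{regular} if there is $\lambda\in H^1(S)$, with $\lambda(\theta)\in\Lambda$ a.e.\ and $\rho'(\lambda)\in L^1(S)$, such that
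\begin{equation}\label{regular}
\gamma=\rho'(\lambda(\theta))\,d\theta+\nu_+-\nu_-,\qquad \nu_\pm\ge0\text{ carried by }\{\lambda=\lambda_\pm\}.
\end{equation}
If $\lambda_\pm$ is infinite, the last condition means $\nu_\pm=0$. Otherwise $d=1$ and we use the continuous version of $\lambda$. We call $\lambda$ the chemical potential and $\nu_\pm$ the condensates. The function $h$ is $C^1$, and $h'$ is the inverse of $\rho'$, extended by the constants $\lambda_\pm$ beyond the range of $\rho'$. Hence $\lambda=h'(m)$, where $m$ is the density of the absolutely continuous part of $\gamma$. In particular $\gamma$ determines $\lambda$.

Let $\tilde\Om$ be the set of $\mu\in\Om$ such that $\mu(t)$ is regular for a.e.\ $t$ and its chemical potential $\lambda(t,\cdot)$ satisfies $\int_0^T\!\int_S|\nabla\lambda|^2<\infty$. (Lebesgue differentiation gives a jointly measurable version of $m$, hence of $\lambda$.) Put $\beta(t,\theta,\lambda)\doteq\Phi_\lambda(b(t,\theta,\cdot))$. For $u\in L^2([0,T]\times S:\RR^d)$, we say that $\mu\in\tilde\Om$ solves
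\begin{equation}\label{pde}
\partial_t\mu=\tfrac12\Delta\lambda-\dv\big[\beta(t,\theta,\lambda)+u\big]
\end{equation}
if $\ell_\mu(J)=\int_0^T\!\int_Su\cdot\nabla J$ for all $J\in C^\infty([0,T]\times S)$. Here, with $J_t=J(t,\cdot)$,
\begin{align*}
\Xi_J(\mu)&\doteq\langle\mu(T),J_T\rangle-\langle\mu(0),J_0\rangle-\int_0^T\langle\mu(t),\partial_tJ_t\rangle\,dt,\\
\ell_\mu(J)&\doteq\Xi_J(\mu)-\int_0^T\!\!\int_S\big[\beta(t,\theta,\lambda)-\tfrac12\nabla\lambda\big]\cdot\nabla J\,d\theta\,dt .
\end{align*}
For $\mu\in\tilde\Om$ define
\begin{equation}\label{Idyn}
I_{\rm dyn}(\mu)\doteq\inf\big\{\tfrac12\|u\|_2^2:\mu\text{ solves \eqref{pde}}\big\}=\sup_J\big\{\ell_\mu(J)-\tfrac12\|\nabla J\|_2^2\big\},
\end{equation}
with $\inf\emptyset=\infty$, and set $I_{\rm dyn}=\infty$ off $\tilde\Om$. The Riesz representation theorem gives the equality in \eqref{Idyn} and shows that a finite infimum is attained.

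Finally, if $\gamma=m\,d\theta+\gamma^s_+-\gamma^s_-$, where $\gamma^s_\pm$ are the positive and negative singular parts of $\gamma$, let
\[
H(\gamma)\doteq\int_Sh(m)\,d\theta+\lambda_+\gamma^s_+(S)+|\lambda_-|\,\gamma^s_-(S),\qquad\text{with }\infty\cdot0=0.
\]

\subsection{Statement of the Main Result}
The laws $\Pi^N$ of $X^N(0)$ will satisfy one of two conditions.
\begin{enumerate}
\item[(B1)] For some $C<\infty$ and $\alpha\in(0,1]$, $\Pi^N(A)\le e^{Cn}\,\Phi^N(A)^\alpha$ for all $N$ and all Borel sets $A$.
\item[(B2)] For some $\kappa\ge0$ we have $\phi''\ge-\kappa$; $\sup_x\{\lambda x-\phi(x)\}<\infty$ for all $\lambda\in(\lambda_-,\lambda_+)$; and for some $C<\infty$ each $\Pi^N$ is carried by $\{\bx:\sum_i\max_{|y|\le1}\phi(x_i+y)\le Cn\}$.
\end{enumerate}
By H\"older's inequality, (B1) holds if $\|d\Pi^N/d\Phi^N\|_{L^p(\Phi^N)}\le e^{Cn}$ for some $p>1$, as it does for local Gibbs laws. Condition (B2) allows deterministic initial configurations.

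Let us check that the process is well defined. For $b=0$, on each hyperplane $\{\sum_ix_i=\text{const}\}$ with the Euclidean norm $\|\cdot\|_N$, \eqref{sde} is the diffusion with generator $\frac12(\Delta-\nabla U\cdot\nabla)$, where $U=\sum_i\phi(x_i)$. If $e^{-U}$ is integrable, such a diffusion is recurrent, does not explode, and is reversible for the normalized measure $e^{-U}$ (see \cite[Section 1.6]{FOT}). Integrability holds on almost every hyperplane, and under (B2) on every hyperplane. For general $b$ the solution is defined by Girsanov's theorem. We denote the underlying probability measure by $\PP^b_{\Pi^N}$.

\begin{thm}\label{main}
Assume (A1), (A2), and either (B1) or (B2). Suppose that $\{\mu^N(0)\}$ satisfies a large deviation principle on $(\clm,d_{BL})$ with speed $n$ and rate function $I_0$. Then
\[
I(\mu)\doteq I_0(\mu(0))+I_{\rm dyn}(\mu)
\]
is a good rate function on $\Om$, and under $\PP^b_{\Pi^N}$ the sequence $\{\mu^N\}$ satisfies a large deviation principle on $\Om$ with speed $n$ and rate function $I$. For $\Pi^N=\Phi^N$ this holds with $I_0=H$.
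\end{thm}

\begin{cor}\label{hydro}
Assume (A1), (A2), and either (B1) or (B2). Suppose that $d_{BL}(\mu^N(0),\gamma)\to0$ in probability for some $\gamma\in\clm$. Then \eqref{pde} with $u=0$ has exactly one solution $\mu\in\tilde\Om$ with $\mu(0)=\gamma$, and $d_*(\mu^N,\mu)\to0$ in probability.
\end{cor}

\begin{rem}
Let $d=1$, $b=0$ and $\Pi^N=\Phi^N$. Under \eqref{old1}, a path of finite cost has rate
\[
I(\mu)=\int_Sh(m(0,\theta))\,d\theta+\frac12\int_0^T\big\|\partial_tm-\tfrac12\Delta h'(m)\big\|_{-1}^2\,dt .
\]
Theorem \ref{main} is then \cite[Theorem 1.2]{BBP} with hypothesis \eqref{old2} deleted.

Without \eqref{old1}, singular paths can have finite cost. For $\phi(x)=e^{-x}+x$ we have $M(\lambda)=\Gamma(1-\lambda)$, so $\lambda_+=1$ and $\rho'(\lambda)\sim(1-\lambda)^{-1}$ as $\lambda\uparrow1$. With $\lambda(\theta)=1-|\sin\pi\theta|^{3/4}$, the measure $\gamma=\rho'(\lambda)d\theta+\delta_0$ is regular. The constant path $\gamma$ has rate $H(\gamma)+\frac T8\|\nabla\lambda\|_2^2<\infty$.
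\end{rem}

\begin{rem}
For the stationary process, (A1) is necessary for a large deviation principle with a good rate function. Indeed, by the contraction principle and Cram\'er's theorem for the total charge, $h$ must be good, whereas $h$ is monotone if (A1) fails. So if $d=1$ and $\phi'$ has limits, finite or not, at $\pm\infty$, then (A1) is necessary and sufficient.
\end{rem}

Neither requirement in (A2) can be deleted.

\begin{proposition}\label{sharp}
Let $b=0$ and $\Pi^N=\Phi^N$. Suppose that, up to an additive constant,
\begin{enumerate}[(i)]
\item $d\ge2$ and $\phi(x)=\sqrt{1+x^2}$, or
\item $d=1$ and $\phi(x)=\sqrt{1+x^2}\,(1+\sin^2\pi x)$.
\end{enumerate}
Then the constant path $\mu(t)=\delta_0$ satisfies $\liminf_Nn^{-1}\log\PP^0_{\Phi^N}(d_*(\mu^N,\mu)<r)\ge-1$ for all $r>0$.
\end{proposition}
In both cases $\lambda_\pm=\pm1$ and $h'(0)=0$. So $\delta_0$ is not regular, and the conclusion of Theorem \ref{main} fails. We do not identify the large deviation behavior of these two examples.

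\medskip
\noindent{\em Organization.} Section \ref{sec:main} derives Theorem \ref{main} and Corollary \ref{hydro} from a superexponential estimate (Theorem \ref{super}) and two lemmas. That estimate is proved for stationary reversible processes in Sections \ref{sec:rev} and \ref{sec:loc}, and in general in Section \ref{sec:transfer}. The two lemmas are proved in Section \ref{sec:lemmas}, and Proposition \ref{sharp} in Section \ref{sec:sharp}.

\section{Proof of Theorem \ref{main}}\label{sec:main}
For events $A^N$ write $\LL(A^N)\doteq\limsup_Nn^{-1}\log\PP(A^N)$, where $\PP$ is the measure under consideration. For $J\in C^\infty([0,T]\times S)$, bounded continuous $f:[0,T]\times S\times\RR\to\RR$, and $\mu\in\tilde\Om$, define
\begin{align*}
Y^N(J,f)&\doteq\frac1n\sum_i\int_0^T\big[\Delta^NJ_t(i)\,\phi'(X_i(t))+f(t,i,X_i(t))\big]\,dt,\\
Y_\mu(J,f)&\doteq\int_0^T\!\!\int_S\big[-\nabla J\cdot\nabla\lambda+\Phi_{\lambda(t,\theta)}(f(t,\theta,\cdot))\big]\,d\theta\,dt .
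\end{align*}
Most of the work goes into the following result, whose proof is completed in Section \ref{sec:transfer}.

\begin{thm}\label{super}
Assume (A1), (A2), and either (B1) or (B2). Under $\PP^b_{\Pi^N}$ the following hold for every $\eps>0$.
\begin{enumerate}[(a)]
\item $\lim_{l\to\infty}\LL(\mu^N\notin\Om^l)=-\infty$.
\item For $a\in C^\infty(S)$, $\lim_{\tau\to0}\LL\big(\sup_{|t-s|\le\tau}|\langle\mu^N(t)-\mu^N(s),a\rangle|>\eps\big)=-\infty$.
\item For $\mu\in\Om\setminus\tilde\Om$, $\lim_{\delta\to0}\LL(d_*(\mu^N,\mu)<\delta)=-\infty$.
\item For $\mu\in\tilde\Om$ and $J,f$ as above, $\lim_{\delta\to0}\LL\big(d_*(\mu^N,\mu)<\delta,\ |Y^N(J,f)-Y_\mu(J,f)|>\eps\big)=-\infty$.
\end{enumerate}
\end{thm}

The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{continu}
If $\mu_1,\mu_2\in\tilde\Om$ solve \eqref{pde} with controls $u_1,u_2$ and $\mu_1(0)=\mu_2(0)$, then
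\[
d_*(\mu_1,\mu_2)\le e^{(1+\|b\|_\infty^2)T/2}\,\|u_1-u_2\|_2 .
\]
\end{lemma}

\begin{lemma}\label{static}
Assume (A1). Under $\Phi^N$, the measures $\mu_\bx$ satisfy a large deviation principle on $(\clm,d_{BL})$ with speed $n$ and good rate function $H$.
\end{lemma}

Parts (a) and (b) of Theorem \ref{super} imply that $\{\mu^N\}$ is exponentially tight in $\Om$. To see this, fix $R$, choose $l$ with $\LL(\mu^N\notin\Om^l)\le-R$, and take smooth functions $a_k$ dense in $C(S)$. For $j,k\ge1$ there is $\tau_{jk}>0$ such that the event in (b), with $a=a_k$, $\eps=1/j$ and $\tau=\tau_{jk}$, has probability at most $2^{-j-k}e^{-Rn}$ for every $N$. Here (b) handles large $N$, and path continuity handles the finitely many others. The paths in $\Om^l$ that obey all these moduli of continuity form a compact set $\mathcal K$, and $\LL(\mu^N\notin\mathcal K)\le-R$.

\subsection{The Upper Bound}
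We show that for every $\mu\in\Om$
\begin{equation}\label{upper}
\lim_{\delta\to0}\LL(d_*(\mu^N,\mu)<\delta)\le-I(\mu).
\end{equation}
By Theorem \ref{super}(c) we may assume $\mu\in\tilde\Om$. Fix a smooth $J$. By \eqref{sde} and summation by parts,
\[
M^N\doteq\frac1n\sum_i\int_0^T\nabla^NJ_t(i)\cdot dB_i(t)=\Xi_J(\mu^N)-Y^N(J/2,\,b\cdot\nabla J)+O(1/N),
\]
with a deterministic bound on the error. Also $\ell_\mu(J)=\Xi_J(\mu)-Y_\mu(J/2,\,b\cdot\nabla J)$, and $\Xi_J$ is $d_*$-continuous. So for small $\delta$ and large $N$ we have $M^N\ge\ell_\mu(J)-2\eps$ on $\{d_*(\mu^N,\mu)<\delta\}$, outside the event in Theorem \ref{super}(d).

The variable $M^N$ is independent of $X(0)$ and is centered Gaussian with variance $(\|\nabla J\|_2^2+o(1))/n$. Chebyshev's inequality for $e^{nM^N}$ and the upper bound for $\mu^N(0)$ therefore bound the left side of \eqref{upper} by
\[
-I_0(\mu(0))-\ell_\mu(J)+\tfrac12\|\nabla J\|_2^2+2\eps .
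\]
Letting $\eps\to0$ and using \eqref{Idyn} gives \eqref{upper}.

\subsection{The Lower Bound}
We show that for every $\mu\in\Om$ and $\delta>0$
\begin{equation}\label{lower}
\liminf_{N\to\infty}\frac1n\log\PP^b_{\Pi^N}(d_*(\mu^N,\mu)<\delta)\ge-I(\mu).
\end{equation}
Assume $I(\mu)<\infty$ and let $u$ attain the infimum in \eqref{Idyn}. Let $v:[0,T]\times S\to\RR^d$ be continuous, with $e^{(1+\|b\|_\infty^2)T/2}\|u-v\|_2<\delta$. Choose $\delta_N\to0$ so slowly that the sets $A^N\doteq\{\bx:d_{BL}(\mu_\bx,\mu(0))<\delta_N\}$ satisfy $\liminf_Nn^{-1}\log\Pi^N(A^N)\ge-I_0(\mu(0))$.

For large $N$ the laws $\tilde\Pi^N\doteq\Pi^N(\cdot\mid A^N)$ again satisfy (B1) or (B2). Their initial rate function is $0$ at $\mu(0)$ and $\infty$ elsewhere. Thus \eqref{upper} applies to $\tilde\PP\doteq\PP^{b+v}_{\tilde\Pi^N}$, with the corresponding function $\tilde I$ in place of $I$. If $\tilde I(\mu')=0$, then $\mu'(0)=\mu(0)$ and $\mu'$ solves \eqref{pde} with control $v$, so $d_*(\mu',\mu)<\delta$ by Lemma \ref{continu}. Hence every $\mu'$ with $d_*(\mu',\mu)\ge\delta$ has a neighborhood whose $\tilde\PP$-probability tends to $0$. By exponential tightness and a finite covering, $\tilde\PP(d_*(\mu^N,\mu)<\delta)\to1$.

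Let $\tilde B$ be the driving Brownian motion under $\tilde\PP$. By Girsanov's theorem,
\[
\frac1n\log\frac{d\PP^b_{\tilde\Pi^N}}{d\tilde\PP}=-\frac1n\sum_i\int_0^Tv(t,i)\cdot d\tilde B_i(t)-\frac1{2n}\sum_i\int_0^T|v(t,i)|^2dt,
\]
which tends to $-\frac12\|v\|_2^2$ in $\tilde\PP$-probability. Since $\PP^b_{\Pi^N}\ge\Pi^N(A^N)\,\PP^b_{\tilde\Pi^N}$, the left side of \eqref{lower} is at least $-I_0(\mu(0))-\frac12\|v\|_2^2$. Now let $v\to u$ in $L^2$.

\subsection{Completing the Proof of Theorem \ref{main}}
The matching bounds \eqref{upper} and \eqref{lower} for small balls give a weak large deviation principle on $(\Om,d_*)$ with rate function $I$ \cite[Theorem 4.1.11]{DZ}. Exponential tightness makes it a full principle with a good rate function \cite[Lemma 1.2.18]{DZ}. A large deviation principle in a Hausdorff topology passes to any finer topology in which the laws are exponentially tight \cite[Corollary 4.2.6]{DZ}. So it holds in the direct limit topology, where $I$ is again good. The last assertion of the theorem follows from Lemma \ref{static}. \hfill\qed

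\begin{proof}[Proof of Corollary \ref{hydro}]
Condition $\Pi^N$ on $\{d_{BL}(\mu_\bx,\gamma)<\delta_N\}$, where $\delta_N\to0$ so slowly that the probability of this set tends to $1$. Theorem \ref{main} applies to the conditioned laws. Their rate function is good, so it has a zero. Its zeros are the solutions described in the corollary, and there is only one by Lemma \ref{continu}. The large deviation upper bound now gives the convergence.
\end{proof}

\section{Estimates for Reversible Processes}\label{sec:rev}
In this section we assume only (A1). We first fix a smooth function $\Upsilon$ such that, for some $c_0>0$,
\begin{equation}\label{Ups}
\Upsilon\ge c_0\sqrt{1+x^2},\qquad(\Upsilon')^2\le C\Upsilon,\qquad\int e^\Upsilon d\Phi<\infty,\qquad\lim_{x\to\pm\infty}\frac{\Upsilon(x)}{|x|}=\infty\ \text{ if }\lambda_\pm\text{ is infinite}.
\end{equation}
To construct it, take $0<c_0<\min\{1,\lambda_+,|\lambda_-|\}$ and a smooth convex $p$ with $p=0$ on $(-\infty,0]$ and $p'=1$ on $[1,\infty)$. Start from $c_0\sqrt{1+x^2}$. If $\lambda_+=\infty$, add $\sum_{k\ge1}p(x-r_k)$, where $r_1>0$, $r_{k+1}\ge r_k+1$ and $\int_{r_k}^\infty e^{(k+1)x}\Phi(dx)\le2^{-k}$. If $\lambda_-=-\infty$, do the same on the left. The result is nonnegative with bounded second derivative, which gives $(\Upsilon')^2\le C\Upsilon$. Under (B2) we also choose $r_k$ so that $\phi(x)\ge(k+1)x$ for $x\ge r_k$, and likewise on the left. Then $\Upsilon-\phi$ is bounded above.

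In this section and the next, $b=0$ and $\QQ\doteq\PP^0_{\Gamma^N}$, where the initial laws $\Gamma^N$ satisfy
\begin{equation}\label{ref}
X\text{ is stationary and reversible under }\QQ,\qquad\int e^{\sum_i\Upsilon(x_i)}\,\Gamma^N(d\bx)\le e^{Cn}.
\end{equation}
The main example is $\Gamma^N=\Phi^N$. We write $\hat X(t)\doteq X(T-t)$. The first lemma uses the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}.

\begin{lemma}\label{LZ}
Let $F\in C^2(\RR^{S_N})$, and suppose that $\partial F\doteq(\partial_iF)_i$ satisfies $\sum_i|\nabla^N\partial F(i)|^2\le\sigma^2$ everywhere. Then for $a>0$ and $0\le s<s+\tau\le T$,
\[
\QQ\Big(\sup_{s\le t\le s+\tau}|F(X(t))-F(X(s))|>a\Big)\le4e^{-a^2/(8\sigma^2\tau)} .
\]
\end{lemma}
\begin{proof}
Let $V$ and $\hat V$ be the martingale parts of $F(X)$ and $F(\hat X)$. Their brackets grow at rate at most $\sigma^2$. The drift terms cancel in
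\[
2[F(X(t))-F(X(s))]=[V(t)-V(s)]-[\hat V(T-s)-\hat V(T-t)].
\]
So on the event in question, either $V$ on $[s,s+\tau]$ or $\hat V$ on $[T-s-\tau,T-s]$ moves more than $a/2$ from its starting value. Apply the exponential martingale inequality to each.
\end{proof}

Put $K^N_l\doteq\{\bx:\sum_i\Upsilon(x_i)\le ln\}$ and $E^N_l\doteq\{X(t)\in K^N_l\text{ for all }t\le T\}$.

\begin{lemma}\label{tight}
Under $\QQ$ we have $\lim_{l\to\infty}\LL((E^N_l)^c)=-\infty$, and parts (a) and (b) of Theorem \ref{super} hold.
\end{lemma}
\begin{proof}
Let $F(\bx)=(\sum_i\Upsilon(x_i))^{1/2}$. By \eqref{Ups}, $\sum_i(\partial_iF)^2\le C$, so Lemma \ref{LZ} applies with $\sigma^2=CN^2$. Cut $[0,T]$ into $O(N^2)$ intervals of length at most $N^{-2}$, and take $a=\sqrt{ln}/2$. At the left endpoint $s$ of each interval, $\QQ(F(X(s))>a)\le e^{(C-l/4)n}$ by \eqref{ref}. Therefore
\[
\QQ((E^N_l)^c)\le CN^2\big(e^{(C-l/4)n}+e^{-ln/C}\big).
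\]
This proves the first claim, and (a) follows since $\Upsilon(x)\ge c_0|x|$. For (b), apply Lemma \ref{LZ} to the linear function $\bx\mapsto\langle\mu_\bx,a\rangle$, where now $a\in C^\infty(S)$. Here $\sigma^2=C/n$, so the event in (b) has probability at most $4(1+T/\tau)e^{-n\eps^2/(C\tau)}$.
\end{proof}

A vector field $w=(w_i):\RR^{S_N}\to\RR^{S_N}$ is \emph{conservative} if $\sum_iw_i=0$. Define
\[
\cld w(\bx)\doteq\sum_i\big[\phi'(x_i)w_i(\bx)-\partial_iw_i(\bx)\big].
\]
The next lemma is a form of the Feynman--Kac bound used in \cite{DV,KOV}. We give a proof that requires no integrability of $\cld w$.

\begin{lemma}\label{expineq}
Let $w_t(\bx)$ be $C^2$ in $(t,\bx)$ and conservative for each $t$. Then
\[
\EE_\QQ\exp\int_0^T\big[\cld w_t-2\|w_t\|_N^2\big](X(t))\,dt\le1 .
\]
\end{lemma}
\begin{proof}
Let $g_t=(-\Delta^N)^{-1}w_t$, and consider the Stratonovich integral $\mathcal S\doteq\sum_i\int_0^Tg_{t,i}(X(t))\circ dX_i(t)$. Since $d\langle X_i,X_j\rangle=(-\Delta^N)_{ij}\,dt$,
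\[
\mathcal S=\sum_i\int_0^T\nabla^Ng_t(i)\cdot dB_i-\frac12\int_0^T\cld w_t\,dt .
\]
The stochastic integral has bracket $\int_0^T\|w_t\|_N^2dt$. Let $R$ denote the integral in the statement. An exponential local martingale is a supermartingale, so $\EE_\QQ e^{R+2\mathcal S}\le1$.

Apply the same inequality to $\hat X$ and the fields $w_{T-t}$. This leaves $R$ unchanged. It changes $\mathcal S$ to $-\mathcal S$, since $\mathcal S$ is the limit in probability of trapezoidal sums over uniform partitions. Averaging the two inequalities gives $\EE_\QQ e^R\le\EE_\QQ[e^R\cosh2\mathcal S]\le1$.
\end{proof}

\section{Local Equilibrium and the Condensate}\label{sec:loc}
We now assume (A1) and (A2) and prove parts (c) and (d) of Theorem \ref{super} under $\QQ$. Fix $l$, $J$ and $f$, and write $f_t=f(t,\cdot,\cdot)$. For a conservative field $w$ put
\[
\clg^N(t,\bx;w)\doteq\frac1n\cld w(\bx)-\frac2n\big\|\Delta^NJ_t+w(\bx)\big\|_N^2-L_\bx(f_t).
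\]
Lemma \ref{expineq}, applied to the fields $\Delta^NJ_t+w_t$, says that
\begin{equation}\label{basic}
\EE_\QQ\exp\Big\{nY^N(J,f)+n\int_0^T\clg^N(t,X(t);w_t)\,dt\Big\}\le1 .
\end{equation}
We therefore look for fields that make $\clg^N$ large. This problem is deterministic.

Let $z(\bx)\doteq(L_\bx,\mu_\bx)$, and let $Z$ be the closure of $\bigcup_Nz(K^N_l)$, with weak convergence in the first component and $d_{BL}$ in the second. Since $n^{-1}\sum_i|x_i|\le l/c_0$ on $K^N_l$, the space $Z$ is compact and metrizable. A sequence $w=(w^N)$ of conservative $C^2$ fields is \emph{admissible} if $n^{-1}\sum_i|w^N_i|$ is bounded on $K^N_l$, uniformly in $N$.

For $(t,z)\in[0,T]\times Z$, let $\Theta(t,z)$ be the supremum of the numbers $c$ for which there are an admissible $w$, a neighborhood $O$ of $(t,z)$, and $N_0$ such that
\begin{equation}\label{cert}
\clg^N(s,\bx;w^N)\ge c\quad\text{whenever }N\ge N_0,\ \bx\in K^N_l,\ (s,z(\bx))\in O .
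\end{equation}
By its definition $\Theta$ is lower semicontinuous. The choice $w=0$ shows that it is bounded below. For regular $\gamma$ with chemical potential $\lambda$, put
\[
\clf(t,\gamma)\doteq\int_S\Big[\tfrac18|\nabla\lambda|^2+\nabla J_t\cdot\nabla\lambda-\Phi_{\lambda(\theta)}(f(t,\theta,\cdot))\Big]d\theta,
\]
and put $\clf(t,\gamma)=\infty$ if $\gamma$ is not regular.

\subsection{Construction of Vector Fields}
\begin{lemma}\label{pointwise}
For all $t\in[0,T]$ and $z=(\pi,\gamma)\in Z$, we have $\Theta(t,z)\ge\clf(t,\gamma)$.
\end{lemma}
\begin{proof}
Assume $\Theta(t,z)<\infty$. Call $(t_N,\bx^N)$, defined along a subsequence of $N$, an approximating sequence if $\bx^N\in K^N_l$ and $(t_N,z(\bx^N))\to(t,z)$. If an admissible $w$ satisfies $\liminf\clg^N(t_N,\bx^N;w^N)\ge c$ along every approximating sequence, then $\Theta(t,z)\ge c$. Indeed, failure of \eqref{cert} at a level $c'<c$ for all $O$ and $N_0$ would produce an approximating sequence along which $\clg^N<c'$.

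In particular approximating sequences exist. Hence $\pi(d\theta\,dx)=d\theta\,\pi_\theta(dx)$ and $\pi(|x|)<\infty$. Below, limits are taken along an arbitrary approximating sequence, and $L$ stands for $L_{\bx^N}$.

For $C^2$ functions $v,v_0$ on $S\times\RR$, define $Av\doteq\phi'v-\partial_xv$ and the conservative field
\[
[v,v_0]_i(\bx)\doteq L_\bx(v_0)\,v(i,x_i)-L_\bx(v)\,v_0(i,x_i).
\]
Differentiation gives
\begin{equation}\label{pair}
\frac1n\cld[v,v_0]=L(v_0)L(Av)-L(v)L(Av_0)-\frac1nL(v\,\partial_xv_0-v_0\,\partial_xv).
\end{equation}
The last term is $O(1/n)$ whenever $v_0$ has compact support.

\smallskip
\noindent\emph{Step 1: compactly supported test functions.}
Suppose that $g^N\in\RR^{S_N}$ are uniformly bounded, have zero sum, and $n^{-1}\sum_ig^N_i\delta_i\to g\,d\theta$ weakly. Then
\begin{equation}\label{normconv}
n^{-1}\|g^N\|_N^2\to\|g\|_{-1}^2 .
\end{equation}
To see this, let $\hat g^N(k)=n^{-1}\sum_ig^N_ie^{-2\pi\sqrt{-1}\,k\cdot i}$ for integer $k\in(-N/2,N/2]^d$. The left side equals $\sum_{k\ne0}|\hat g^N(k)|^2/\omega_N(k)$, where $\omega_N(k)=4N^2\sum_j\sin^2(\pi k_j/N)\ge16|k|^2$. Each term converges to the corresponding term of $\|g\|_{-1}^2$. By Parseval's identity, the terms with $|k|>R$ contribute at most $CR^{-2}$.

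For $v\in\mathcal V\doteq C_c^\infty(S\times\RR)$ let $\bar v(\theta)\doteq\int v(\theta,x)\pi_\theta(dx)$. Let $\mathcal V_0\doteq\{v\in\mathcal V:\pi(v)=0\}$, and fix $v_0\in\mathcal V$ with $\pi(v_0)=1$. For $v\in\mathcal V_0$ the field $[v,v_0]$ is bounded, hence admissible, and $Av$ and $Av_0$ are bounded and continuous. So \eqref{pair} and \eqref{normconv} give
\begin{equation}\label{step1}
\Theta(t,z)\ge\pi(Av)-2\|\Delta J_t+\bar v\|_{-1}^2-\pi(f_t),\qquad v\in\mathcal V_0 .
\end{equation}
The set $\{\bar v:v\in\mathcal V_0\}$ is dense among the mean zero functions of $L^2(S)$. Indeed, given a smooth mean zero $a$, take $v=a\chi_k-\pi(a\chi_k)v_0$, with smooth compactly supported cutoffs $\chi_k(x)\uparrow1$.

\smallskip
\noindent\emph{Step 2: local equilibrium.}
Replacing $v$ by $sv$ in \eqref{step1} gives $s\,\pi(Av)\le C+4s^2\|\bar v\|_{-1}^2$ for all $s\in\RR$, with $C$ independent of $v$. Hence $|\pi(Av)|\le C\|\bar v\|_{-1}$ on $\mathcal V_0$. By the Riesz theorem there is $\lambda\in H^1(S)$ such that
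\begin{equation}\label{stein}
\pi(Av)=\int_S\lambda\bar v\,d\theta
\end{equation}
for $v\in\mathcal V_0$. Adding a constant to $\lambda$ does not affect this, and we choose the constant so that \eqref{stein} also holds for $v_0$. Then it holds on $\mathcal V$.

Take $v=a(\theta)\xi(x)$, with $\xi$ in a countable set of smooth functions dense in $C^1_c(\RR)$. We find that, for a.e.\ $\theta$,
\[
\int\big[(\phi'-\lambda(\theta))\xi-\xi'\big]\,d\pi_\theta=0\quad\text{for all }\xi\in C_c^1(\RR).
\]
The substitution $\xi=e^{\phi(x)-\lambda(\theta)x}\xi_1$ shows that the measure $e^{\phi(x)-\lambda(\theta)x}\pi_\theta(dx)$ has zero distributional derivative. Since $\pi(|x|)<\infty$, we conclude that
\begin{equation}\label{loceq}
\lambda(\theta)\in\Lambda\ \text{ and }\ \pi_\theta=\Phi_{\lambda(\theta)}\ \text{ for a.e. }\theta,\qquad\rho'(\lambda)\in L^1(S).
\end{equation}

\smallskip
\noindent\emph{Step 3: location of the condensate.}
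Let $\nu\doteq\gamma-\rho'(\lambda)d\theta$, with Jordan decomposition $\nu_+-\nu_-$. We verify the condition on $\nu_+$ in \eqref{regular}. The condition on $\nu_-$ follows by reflection.

Let $\eta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $K\ge1$ and smooth $a\ge0$ on $S$, put
\[
\eta_K(x)\doteq\eta(x-K),\qquad y(\bx)\doteq\frac1n\sum_ia(i)\,x_i\,\eta_K(x_i)\ge0 .
\]
The function $x(1-\eta_K(x))$ is continuous, bounded above, and at most $x$. By the portmanteau theorem,
\begin{equation}\label{excess}
\liminf y(\bx^N)\ge\langle\gamma,a\rangle-\pi(a\,x)=\langle\nu,a\rangle .
\end{equation}
If $\lambda_+=\infty$, then $y(\bx^N)\le l\|a\|_\infty\sup_{x\ge K}x/\Upsilon(x)$, which tends to $0$ as $K\to\infty$. So $\nu_+=0$ in that case.

Now let $\lambda_+<\infty$. Then $d=1$, and $\lambda$ is continuous with values in $[\lambda_-,\lambda_+]$. Suppose that $\lambda(\theta_0)<\lambda_+$ at a point $\theta_0$ of the support of $\nu_+$. We show that $\Theta(t,z)=\infty$, using a field that exchanges charge between the large and the moderate sites near $\theta_0$.

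Fix $\lambda_*\in(\lambda(\theta_0),\lambda_+)$, let $q(x)=e^{\lambda_*x-\phi(x)}$, and define the $C^2$ function
\[
\chi(x)\doteq\frac1{q(x)}\int_x^\infty s\,q(s)\,ds,\qquad\text{so that}\qquad(\phi'-\lambda_*)\chi-\chi'=x .
\]
By \eqref{notrap}, $Q(x)\doteq\int_x^\infty q\le Cq(x)$ for $x\ge0$. Since $\int_x^\infty sq(s)ds=xQ(x)+\int_x^\infty Q$, there is $C_*$, depending only on $\phi$ and $\lambda_*$, such that $0\le\chi(x)\le C_*x$ for $x\ge1$.

Let $U$ be an open arc around $\theta_0$, of length $r<1$ so small that $\lambda<\lambda_*$ on $U$. We make three choices.
\begin{itemize}
\item Since $\nu_+(U)>0$, there is $a\in C_c^\infty(U)$ with $a\ge0$ and $\langle\nu,a\rangle=1$.
\item Since $\pi(|x|)<\infty$, there is $K\ge1$ with $\pi(a\chi\eta_K')\le1/2$.
\item There is $v_1\in\mathcal V$, supported in $U\times\RR$, with $v_1\ge0$ and $\pi(v_1)=1$.
\end{itemize}
Put
\[
v\doteq a(\theta)\chi(x)\eta_K(x),\qquad w^N\doteq\frac{r^{-1/2}}{1+y}\,[v,v_1].
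\]
Since $0\le L_\bx(v)\le C_*y(\bx)$, we have $n^{-1}\sum_i|w^N_i|\le2r^{-1/2}C_*L_\bx(v_1)$, so $w$ is admissible. The vector $w^N(\bx)$ has zero sum and is supported in $U$. Taking partial sums, we can write it as $\dv^Nj$, where $j$ vanishes outside at most $rN$ sites and $|j|\le(2N)^{-1}\sum_i|w^N_i|$. By \eqref{dnorm},
\begin{equation}\label{cost}
\limsup n^{-1}\|w^N\|_N^2\le C_*^2 .
\end{equation}
Next, $Av=\lambda_*v+a\,x\,\eta_K-a\chi\eta_K'$, so \eqref{pair} gives
\[
\frac1n\cld[v,v_1]=L(v)\big[\lambda_*L(v_1)-L(Av_1)\big]+L(v_1)\big[y-L(a\chi\eta_K')\big]+O(1/n).
\]
By \eqref{stein} the first bracket tends to $\int(\lambda_*-\lambda)\bar v_1\,d\theta>0$, so the first term is eventually nonnegative. As $|\partial_iy|\le C/n$, differentiating the factor $(1+y)^{-1}$ contributes $O(1/n)$ to $n^{-1}\cld w^N$. Finally $\liminf y\ge1$ by \eqref{excess}. Hence
\[
\liminf\frac1n\cld w^N\ge r^{-1/2}\liminf\frac{y-1/2}{1+y}\ge\frac{r^{-1/2}}4 .
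\]
Together with \eqref{cost} this yields
\[
\Theta(t,z)\ge\tfrac14r^{-1/2}-4C_*^2-4\|\nabla J_t\|_2^2-\|f\|_\infty .
\]
Letting $r\to0$ contradicts $\Theta(t,z)<\infty$. Thus $\gamma$ is regular, with chemical potential $\lambda$.

\smallskip
\noindent\emph{Step 4: conclusion.}
Insert \eqref{stein} in \eqref{step1}, and use the density statement of Step 1. With $g$ ranging over the mean zero functions of $L^2(S)$,
\[
\Theta(t,z)+\pi(f_t)\ge\sup_g\Big\{\int_S\lambda g\,d\theta-2\|\Delta J_t+g\|_{-1}^2\Big\}=\frac18\|\nabla\lambda\|_2^2+\int_S\nabla J_t\cdot\nabla\lambda\,d\theta .
\]
By \eqref{loceq} this is the assertion of the lemma.
\end{proof}

\subsection{The Superexponential Estimate}
\begin{lemma}\label{glue}
Parts (c) and (d) of Theorem \ref{super} hold under $\QQ$.
\end{lemma}
\begin{proof}
Fix $\mu\in\Om$. Let $\mathcal C$ be the compact set of those $(t,z)\in[0,T]\times Z$ for which the second component of $z$ is $\mu(t)$, and let $\Theta_\mu(t)\doteq\inf\{\Theta(t,z):(t,z)\in\mathcal C\}$. This function is lower semicontinuous and bounded below. By Lemma \ref{pointwise}, $\Theta_\mu(t)\ge\clf(t,\mu(t))$.

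Let $\psi<\Theta_\mu$ be continuous. Each point of $\mathcal C$ has a neighborhood $O$ and an admissible field for which \eqref{cert} holds with $\psi(s)$ in place of $c$. We patch these fields together.

The continuous functions $\pi(v)$, $v\in C_c^\infty(S\times\RR)$, and $\langle\gamma,a\rangle$, $a\in C^\infty(S)$, separate the points of the compact space $Z$, so they generate its topology. Thus for each point of $\mathcal C$ there is a function $\xi$ with values in $[0,1]$ that equals $1$ near the point, vanishes on $([0,T]\times Z)\setminus O$, and is a smooth function, with bounded derivatives, of $t$ and finitely many of these coordinates. Choose finitely many, $\xi_1,\dots,\xi_p$, so that the interiors of the sets $\{\xi_k=1\}$ cover $\mathcal C$. Let $w^{N,k}$ be the associated fields, and put
\[
\zeta_k\doteq\xi_k\prod_{j<k}(1-\xi_j),\qquad w^N_t(\bx)\doteq\sum_k\zeta_k(t,z(\bx))\,w^{N,k}(\bx).
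\]
Then $\sum_k\zeta_k=1$ near $\mathcal C$. By compactness there is $\delta>0$ such that $\sum_k\zeta_k(t,z(\bx))=1$ whenever $\bx\in K^N_l$ and $d_{BL}(\mu_\bx,\mu(t))<\delta$.

Each partial derivative of $\bx\mapsto\zeta_k(t,z(\bx))$ is $O(1/n)$. By admissibility, $\cld w^N_t=\sum_k\zeta_k\cld w^{N,k}+O(1)$ on $K^N_l$. By convexity of $\|\cdot\|_N^2$, for large $N$ and $(t,\bx)$ as above,
\[
\clg^N(t,\bx;w^N_t)\ge\sum_k\zeta_k\,\clg^N(t,\bx;w^{N,k})-\frac Cn\ge\psi(t)-\frac Cn .
\]
Insert this in \eqref{basic}, and then let $\psi$ increase to $\Theta_\mu$. We obtain
\begin{equation}\label{key}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1n\log\EE_\QQ\Big[e^{nY^N(J,f)};\ E^N_l,\ d_*(\mu^N,\mu)<\delta\Big]\le-\int_0^T\Theta_\mu(t)\,dt .
\end{equation}

Take $J=0$ and $f=0$. If $\int\Theta_\mu<\infty$, then $\mu(t)$ is regular for a.e.\ $t$ and $\int\|\nabla\lambda(t)\|_2^2dt<\infty$. So for $\mu\notin\tilde\Om$ the right side of \eqref{key} is $-\infty$. This proves (c) on $E^N_l$.

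If $\mu\in\tilde\Om$, the right side of \eqref{key} is at most $-\int\clf(t,\mu(t))dt\le Y_\mu(J,f)$. Apply this to $\pm s(J,f)$ with $s>0$. Both $Y^N$ and $Y_\mu$ are linear, so Chebyshev's inequality gives
\[
\lim_{\delta\to0}\LL\big(E^N_l,\ d_*(\mu^N,\mu)<\delta,\ |Y^N(J,f)-Y_\mu(J,f)|>\eps\big)\le-s\eps .
\]
Letting $s\to\infty$ proves (d) on $E^N_l$. Since $l$ is arbitrary, Lemma \ref{tight} removes the restriction to $E^N_l$.
\end{proof}

\section{Proof of Theorem \ref{super}}\label{sec:transfer}
By Lemmas \ref{tight} and \ref{glue}, statements (a)--(d) hold under $\QQ=\PP^0_{\Gamma^N}$ whenever \eqref{ref} holds. They pass to any laws that are bounded by $e^{Cn}\QQ(\cdot)^\alpha$ for some $\alpha>0$. By Girsanov's theorem and the Cauchy--Schwarz inequality,
\[
\PP^b_{\Pi^N}(X\in A)\le e^{\|b\|_\infty^2Tn/2}\,\PP^0_{\Pi^N}(X\in A)^{1/2}.
\]
So we may assume $b=0$.

\subsection{Initial Laws Satisfying (B1)}
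Take $\Gamma^N=\Phi^N$ and let $F(\bx)=\PP^0_{\delta_\bx}(X\in A)$. By (B1) and Jensen's inequality,
\[
\PP^0_{\Pi^N}(X\in A)=\int_0^1\Pi^N(F>s)\,ds\le e^{Cn}\int_0^1\Phi^N(F>s)^\alpha\,ds\le e^{Cn}\,\QQ(X\in A)^\alpha .
\]
This proves the theorem under (B1).

\subsection{Initial Laws Satisfying (B2)}
We use coupling by change of measure, as in Arnaudon, Thalmaier and Wang \cite{ATW}.

We first construct $\Gamma^N$. List the sites as a nearest neighbor path $i_1,\dots,i_n$. For $\bx$ in the set appearing in (B2), give the hyperplane $\{\by:\sum y_i=\sum x_i\}$ the measure $d\by=dy_{i_1}\cdots dy_{i_{n-1}}$. Let $\Gamma_\bx$ be the probability measure on this hyperplane proportional to $e^{-\sum\phi(y_i)}d\by$, and let
\[
G_\bx\doteq\Big\{\bx+\sum_{k<n}s_k(\mathbf 1_{i_k}-\mathbf 1_{i_{k+1}}):|s_k|\le\tfrac12\Big\}.
\]
This set has $d\by$-measure $1$. Its points satisfy $|y_i-x_i|\le1$ for all $i$, and $\|\by-\bx\|_N\le\sqrt n/N$ by \eqref{dnorm}. By (B2), and since $e^{\Upsilon-\phi}$ is bounded and integrable,
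\[
\int_{G_\bx}e^{-\sum\phi(y_i)}d\by\ge e^{-Cn},\qquad\int e^{-\sum\phi(y_i)}d\by\le\int e^{\sum(\Upsilon-\phi)(y_i)}d\by\le e^{Cn}.
\]
Hence $\Gamma_\bx(G_\bx)\ge e^{-Cn}$, and $\Gamma^N\doteq\int\Gamma_\bx\,\Pi^N(d\bx)$ satisfies \eqref{ref}.

Given $X(0)=\bx$, sample $\by$ from $\Gamma_\bx(\cdot\mid G_\bx)$, independently of $B$. The law of $\by$ is at most $e^{Cn}\Gamma^N$. Assume $N^{-2}\le T$ and put $\omega\doteq(2d\kappa+1)N\sqrt n$. Let $D$ solve
\begin{equation}\label{ode}
\dot D=\tfrac12\Delta^N\big[\phi'(X+D)-\phi'(X)\big]-\omega\,D/\|D\|_N,\qquad D(0)=\by-\bx,
\end{equation}
until it reaches $0$, and set $D=0$ afterwards. By $\phi''\ge-\kappa$ and \eqref{dnorm}, while $D\neq0$ we have $\frac d{dt}\|D\|_N\le2d\kappa N^2\|D\|_N-\omega$. It follows that
\begin{equation}\label{Dbound}
\|D(t)\|_N\le\sqrt n/N\ \text{ for all }t,\qquad D(t)=0\ \text{ for }t\ge N^{-2}.
\end{equation}
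Write $\omega D/\|D\|_N=\dv^Nj$, where $j$ is the minimizer in \eqref{dnorm}, and set $j=0$ once $D=0$. Then $\sum_i|j(t,i)|^2\le\omega^2$, and $\int_0^T\sum_i|j(t,i)|^2dt\le\omega^2N^{-2}=Cn$.

The process $\tilde X\doteq X+D$ starts from $\by$ and solves \eqref{sde} with $b^N$ replaced by the adapted process $j$. By Girsanov's theorem and the Cauchy--Schwarz inequality, the probability that $\tilde X\in A$ is at most $e^{Cn}\QQ(X\in A)^{1/2}$. So (a)--(d) hold for $\tilde X$.

It remains to compare $X$ with $\tilde X$. By \eqref{dnorm} and \eqref{Dbound}, their empirical measures differ by at most $2\sqrt d$ in total variation. They differ by at most $\sqrt d/N$ in $d_{BL}$, since $|\sum_ia(i)D_i|\le(\sum_i|\nabla^Na(i)|^2)^{1/2}\|D\|_N$. The terms involving $f$ in their functionals $Y^N$ differ by at most $2\|f\|_\infty N^{-2}$. By \eqref{ode}, the terms involving $J$ differ by
\[
\frac2n\sum_i\int_0^TJ_t(i)\,[\dot D+\dv^Nj]_i\,dt=-\frac2n\sum_i\Big[J_0(i)D_i(0)+\int_0^T\big(\partial_tJ_t(i)D_i(t)+\nabla^NJ_t(i)\cdot j(t,i)\big)dt\Big],
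\]
which is $O(1/N)$. All these bounds are deterministic, so (a)--(d) hold for $X$. \hfill\qed

\section{Proofs of Lemmas \ref{continu} and \ref{static}}\label{sec:lemmas}
\subsection{Proof of Lemma \ref{continu}}
We adapt the $H^{-1}$ argument of \cite{GPV,BBP} to the condensates and the field. Let $\lambda_1,\lambda_2$ be the chemical potentials, $\beta_k=\beta(t,\theta,\lambda_k)$, and $y(t)=\mu_1(t)-\mu_2(t)$. By \eqref{pde} and weak continuity in time,
\[
y(t)=-\dv\int_0^t\big[\beta_1-\beta_2+u_1-u_2-\tfrac12\nabla(\lambda_1-\lambda_2)\big]\,ds .
\]
The integrand is in $L^2([0,T]\times S)$. So $y$ is absolutely continuous in $H^{-1}$, and for a.e.\ $t$
\begin{equation}\label{gron}
\frac d{dt}\|y\|_{-1}^2\le-P+2\|y\|_{-1}\big(\|\beta_1-\beta_2\|_{L^2(S)}+\|u_1-u_2\|_{L^2(S)}\big),
\end{equation}
where $P$ is the duality pairing of $y(t)\in H^{-1}$ with $\lambda_1-\lambda_2\in H^1$. We claim that
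\begin{equation}\label{mono}
P\ge\int_S(\lambda_1-\lambda_2)\big(\rho'(\lambda_1)-\rho'(\lambda_2)\big)\,d\theta .
\end{equation}

If $d=1$, mollifications of $\lambda_1-\lambda_2$ converge uniformly and in $H^1$, so $P=\int(\lambda_1-\lambda_2)\,dy(t)$. Each of the four condensates contributes a nonnegative amount. For example, the positive condensate of $\mu_1(t)$ is carried by a set on which $\lambda_1=\lambda_+\ge\lambda_2$.

If $d\ge2$ there are no condensates, so $y(t)=\rho'(\lambda_1)-\rho'(\lambda_2)\in L^1\cap H^{-1}$. We argue as in \cite{BB}. By mollification and dominated convergence, the pairing of $y(t)$ with a bounded $H^1$ function is the integral of the product. Apply this to the truncations of $\lambda_1-\lambda_2$ at levels $\pm k$. They converge in $H^1$ and have the sign of $y(t)$, so monotone convergence gives \eqref{mono}.

The integrand in \eqref{mono} is the sum of the two relative entropies between $\Phi_{\lambda_1}$ and $\Phi_{\lambda_2}$. By Pinsker's inequality it is at least the square of the total variation norm of $\Phi_{\lambda_1}-\Phi_{\lambda_2}$. Therefore $\|\beta_1-\beta_2\|_{L^2(S)}^2\le\|b\|_\infty^2P$, and \eqref{gron} gives
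\[
\frac d{dt}\|y\|_{-1}^2\le(1+\|b\|_\infty^2)\|y\|_{-1}^2+\|u_1-u_2\|_{L^2(S)}^2 .
\]
The lemma follows from Gronwall's inequality and $d_{BL}(\mu_1(t),\mu_2(t))\le\|y(t)\|_{-1}$. \hfill\qed

\subsection{Proof of Lemma \ref{static}}
Results of this type are classical; see Lynch and Sethuraman \cite{LySe}. We include the proof in the form needed here. By (A1), $\Phi^N(\mu_\bx\notin\clm^l)\le e^{(C-c_0l)n}$, which gives exponential tightness. So it suffices to prove matching bounds for small balls around each $\gamma=m\,d\theta+\gamma^s_+-\gamma^s_-$.

Let $\lambda_-<p_-<0<p_+<\lambda_+$, and let $a:S\to[p_-,p_+]$ be Lipschitz. Chebyshev's inequality gives
\[
\lim_{\delta\to0}\LL(d_{BL}(\mu_\bx,\gamma)<\delta)\le-\Big[\langle\gamma,a\rangle-\int_S\rho(a)\,d\theta\Big].
\]
By approximation in $L^1(|\gamma|+d\theta)$, this extends to Borel functions $a:S\to[p_-,p_+]$. Take $a=p_\pm$ on disjoint null sets carrying $\gamma^s_\pm$, and $a=(h'(m)\vee p_-)\wedge p_+$ elsewhere. As $p_\pm\to\lambda_\pm$, the bracket increases to $H(\gamma)$.

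For the lower bound, assume $H(\gamma)<\infty$ and choose $l$ with $c_0l-C>H(\gamma)$. Partition $S$ into half-open cubes $Q$ of side $1/k$. For every $\lambda\in[\lambda_-,\lambda_+]\cap\RR$,
\[
\lambda\gamma(Q)-|Q|\rho(\lambda)\le\int_Qh(m)\,d\theta+\lambda_+\gamma^s_+(Q)+|\lambda_-|\gamma^s_-(Q).
\]
Hence $\sum_Q|Q|\,h(\gamma(Q)/|Q|)\le H(\gamma)$. By independence and Cram\'er's theorem on $\RR$ \cite[Theorem 2.2.3]{DZ}, the event $\{\sum_Q|\mu_\bx(Q)-\gamma(Q)|<\delta/2\}$ has probability at least $e^{-nH(\gamma)-o(n)}$. So does its intersection with $\{\mu_\bx\in\clm^l\}$. On that intersection $d_{BL}(\mu_\bx,\gamma)<\delta/2+\sqrt d\,(l+|\gamma|(S))/k$, which is less than $\delta$ for large $k$. \hfill\qed

\section{Proof of Proposition \ref{sharp}}\label{sec:sharp}
Let $\QQ=\PP^0_{\Phi^N}$. Section \ref{sec:rev} and Lemma \ref{static} use only (A1), so they apply. In case (i) let
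\[
a^N(i)\doteq\Big(1-\frac{2\log(1+N|i|)}{\log N}\Big)_+,
\]
where $|i|$ is the distance from $i$ to $0$ in $S$. Since $d\ge2$, we have $n^{-1}\sum_i|\nabla^Na^N(i)|^2\to0$. In case (ii) let $a^N=\mathbf 1_{\{0\}}$. In both cases $0\le a^N\le1$, $a^N(0)=1$, and $a^N$ is supported in $U_N\doteq\{|i|\le N^{-1/2}\}$.

Put $F(\bx)=n^{-1}\sum_ia^N(i)x_i$ and $A^N=\{F(X(0))\ge1\}$. As $\Phi$ is symmetric,
\begin{equation}\label{s1}
\QQ(A^N)\ge\tfrac12\Phi([n,\infty))\ge e^{-n-o(n)} .
\end{equation}

We claim that the charge cannot escape, in the sense that for every $\eps>0$
\begin{equation}\label{s2}
\LL\Big(A^N,\ \inf_tF(X(t))<1-\eps\Big)<-1 .
\end{equation}
In case (i) this is Lemma \ref{LZ} with $\sigma^2=o(1/n)$. In case (ii) the coordinate $X_0$ must pass through $n-\frac12$. Apply Lemma \ref{LZ} to $x_0$ on a time grid of mesh $N^{-4}$. Outside an event of probability $CN^4e^{-N^2/C}$, it follows that $X_0$ lies in $[n-\frac34,n-\frac14]$ at some grid time. On this interval $\sin^2\pi x\ge\frac12$, so by stationarity the probability is at most $CN^4e^{-3n/2}$. This proves \eqref{s2}.

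Next we need a static estimate. Let $W=n^{-1}\sum_{i\in U_N}|x_i|$, and let $\mu'_\bx$ be the restriction of $\mu_\bx$ to the complement of $U_N$. These are independent under $\Phi^N$. Since $U_N$ has $o(n)$ sites, Chebyshev's inequality gives $\Phi^N(W\ge s)\le e^{-sn+o(n)}$. Fix $r>0$. By this bound and Lemma \ref{static}, $\Phi^N(d_{BL}(\mu'_\bx,0)>r)\le e^{-c_rn}$ for some $c_r>0$ and all large $N$.

Take $0<\eps<\min\{1,r,c_r\}$. Suppose that $F\ge1-\eps$, $W\le1+r$ and $d_{BL}(\mu'_\bx,0)\le r$. Then the positive charge of $\mu_\bx$ in $U_N$ is within $r$ of $1$ and the negative charge is at most $2r$. So $d_{BL}(\mu_\bx,\delta_0)\le5r$ for large $N$. Since $W\ge F$, we get
\begin{equation}\label{s3}
\Phi^N\big(F\ge1-\eps,\ d_{BL}(\mu_\bx,\delta_0)>5r\big)\le e^{-(1+r)n+o(n)}+e^{-(1-\eps+c_r)n+o(n)} .
\end{equation}

By exponential tightness there is a fixed finite set of times such that, outside an event of probability $e^{-2n}$, each $\mu^N(t)$ is at $d_{BL}$-distance less than $r$ from its value at one of these times. Apply \eqref{s3} at these times and combine it with \eqref{s1} and \eqref{s2}. This gives $\QQ(d_*(\mu^N,\mu)<6r)\ge e^{-n-o(n)}$, and $r$ was arbitrary. \hfill\qed

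\end{document}
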